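\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Zero entropy and the Liouville property for stationary random graphs without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\hb}{h_\partial}
\newcommand{\hl}{\underline{h}}
\newcommand{\hu}{\overline{h}}
\newcommand{\vl}{\underline{v}}
\newcommand{\vu}{\overline{v}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{remark}[1][Remark.]{\begin{trivlist}
\item[\hskip \labelsep \textbf{#1}]}{\end{trivlist}}

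\begin{document}

\maketitle

\begin{abstract}
We prove that on any ergodic stationary random graph the sequence $-\frac1n\log p^n(x_0,x_n)$ is either almost surely unbounded or converges almost surely to the entropy of the Poisson boundary. In the second case zero entropy is equivalent to the Liouville property, with no growth or moment condition. Reversible examples show that the equivalence fails in the first case, even if the sequence has a finite limit in probability. We also give a sharp exponential lower bound for the dimension of the space of bounded harmonic functions restricted to a ball.
\end{abstract}

\section{Introduction}

A random rooted graph $(X,x)$ is stationary if moving the root along a simple random walk $x=x_0,x_1,\ldots$ does not change its distribution. Benjamini and Curien \cite{BC} adapted to these graphs the entropy theory of random walks on groups \cite{KV,Der80}. They showed that zero entropy implies the Liouville property (all bounded harmonic functions are constant), and asked about the converse, see \cite[Remark 3.7]{BC}.

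Carrasco Piaggio and Lessa \cite{CL} proved the converse for ergodic graphs whose balls satisfy $\liminf r^{-1}\E(\log|B_r|)<+\infty$. They also showed that positive entropy then forces the space of bounded harmonic functions to be infinite dimensional. Their hypothesis implies that the first step has finite mean entropy,
\[H_1=\E\left(-\log p(x_0,x_1)\right)<+\infty.\]
In the language of measured equivalence relations, Kaimanovich and Sobieczky \cite{KS} obtained the entropy criterion assuming only $H_1<+\infty$. To our knowledge this is the weakest hypothesis under which the criterion is known. For simple graphs it reads $\E(\log\deg(x))<+\infty$, and it is used to apply Kingman's theorem and to subtract entropies from one another.

In this work we determine what happens when no moment is assumed. For every ergodic stationary random graph the quantities
\[\hl=\liminf_{n\to+\infty}-\frac1n\log p^n(x_0,x_n),\qquad \hu=\limsup_{n\to+\infty}-\frac1n\log p^n(x_0,x_n)\]
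are almost surely constant, with values in $[0,+\infty]$. When they agree we call their common value $h$ the entropy. It turns out that the relevant condition is just
\begin{equation}\label{condition}
\hu<+\infty.
\end{equation}
This holds if $H_1<+\infty$, by Birkhoff's theorem. It also holds if the balls grow at most exponentially almost surely, which is compatible with $H_1=+\infty$ (see Corollary \ref{growth} and Section \ref{leaves}).

We denote by $\ell\in[0,1]$ the linear drift of the walk, and by $D(S)$ the dimension of the space of restrictions of bounded harmonic functions to a finite set of vertices $S$. The boundary entropy $\hb\in[0,+\infty]$ is the mean mutual information between $x_1$ and the invariant $\sigma$-algebra. It vanishes exactly when the graph is almost surely Liouville, and one always has $\hb\le\hl$. Our main result is the following (see Theorems \ref{entropytheorem}, \ref{dimensiontheorem} and \ref{exampletheorem}).

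\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item If an ergodic stationary random graph satisfies (\ref{condition}), then its entropy exists and equals $\hb$. In particular, the entropy is zero if and only if the graph is almost surely Liouville.
\item If an ergodic stationary random graph is not almost surely Liouville then, whether or not (\ref{condition}) holds, almost surely
\[\liminf_{r\to+\infty}\frac1r\log D(B_r)\ge\frac{\hb}{\ell}>0,\]
where the quotient is $+\infty$ if $\ell=0$.
\item For all $0\le\alpha\le\beta\le+\infty$ with $\alpha$ finite, there is an ergodic reversible random graph with $(\hb,\hl,\hu)=(\alpha,\beta,+\infty)$, on which $-\frac1n\log p^n(x_0,x_n)$ converges to $\beta$ in probability.
\end{enumerate}
\end{maintheorem}

Thus the equivalence holds whenever the limit defining the entropy exists almost surely as a real number. Without any hypothesis it is false: the case $\alpha=0$, $\beta=+\infty$ of the third part is a Liouville graph with $h=+\infty$. The cases $\alpha=0<\beta<+\infty$ show that (\ref{condition}) cannot be weakened to $\hl<+\infty$, nor to convergence in probability to a finite constant. More generally, there is no relation between the three quantities other than $\hb\le\hl\le\hu$ and the one in the first part.

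Benjamini, Paquette and Pfeffer \cite[Theorem 1.2]{BPP} showed, with no moment condition, that the space of bounded harmonic functions has dimension one or infinity. The second part of the theorem makes this quantitative, and is an equality for regular trees. For reversible graphs we show that $\hb/\ell\ge\log\frac{1+\ell}{1-\ell}$ when $\ell>0$, so that positive drift alone produces exponentially many bounded harmonic functions (see Theorem \ref{drifttheorem}). On the other hand, we construct a non-reversible Liouville graph with positive drift.

As in \cite{KV,Der80}, our proof starts from the convergence of the ratios $p^{n-1}(x_1,x_n)/p^n(x_0,x_n)$. To replace the hypothesis $H_1<+\infty$ we induce on a set of paths where $-\log p^n(x_0,x_n)\le Cn$ for all $n$. The return times to this set depend on the future, so the Markov property is lost, but subadditivity and the convergence of the ratios survive, and these suffice (see Lemma \ref{subadditive}). The bound on the dimension comes from dominating a finite dimensional family of Poisson kernels by a single function (see Lemma \ref{rank}). The examples are in Section \ref{examples}.

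\section{Tail and invariant events}

In this section we fix notation and show that tail and invariant events coincide on every stationary random graph. Graphs are connected, locally finite, undirected, and have at least one edge. Loops and multiple edges are allowed. We write $p^n(y,z)$ for the transition probabilities of the simple random walk, $d$ for the graph distance, and $B_r$ for the set of vertices within distance $r$ of the root.

For a fixed graph $X$, let $\P_y$ be the law of the walk $(x_n)$ started at $y$, and let $T$ be the shift on paths. Let $\F_n=\sigma(x_0,\ldots,x_n)$ and $\F^n=\sigma(x_n,x_{n+1},\ldots)$. The tail $\sigma$-algebra is $\F^\infty=\bigcap_n\F^n$, and $\F^\inv\subset\F^\infty$ consists of the events with $T^{-1}A=A$. Recall from \cite{Bla} that the bounded harmonic functions are exactly the functions
\begin{equation}\label{poisson}
f(y)=\E_y(F),\qquad F\text{ bounded and }\F^\inv\text{-measurable},
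\end{equation}
and that one may take $F=\limsup f(x_n)$.

For a random rooted graph $(X,x)$ we let $\P$ be the law of the isomorphism class $\omega=(X,(x_n))$ of the graph with a walk started at its root. The graph is stationary if $T$ preserves $\P$, and ergodic if in addition $T$ is ergodic. It is reversible if $(X,x_0,x_1)$ and $(X,x_1,x_0)$ have the same law, which implies stationarity.

\begin{remark}
A stationary random graph is ergodic if and only if every measurable function of $(X,x)$ which does not depend on the root is almost surely constant. For the non-trivial direction, let $F$ be a bounded $T$-invariant function of $\omega$ and $\phi(X,y)=\E_y(F)$. The martingale $\phi(X,x_n)$ converges to $F$ and has stationary increments, which must therefore vanish. So almost surely $F=\phi(X,x_0)$ and $\phi(X,\cdot)$ is constant.
\end{remark}

The next lemma is proved for equivalence relations in \cite{KS} by means of the zero-two law (see \cite{Der76}). We give a direct argument.

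\begin{lemma}\label{tail}
Let $(X,x)$ be a stationary random graph. Almost surely, $\F^\infty$ and $\F^\inv$ coincide up to $\P_x$-null sets.
\end{lemma}
\begin{proof}
For $m\ge0$ and $k\ge1$ let
\[\gamma_{m,k}(y)=\sum_z\min\left(p^m(y,z),p^{m+k}(y,z)\right).\]
By Poincar\'e recurrence, almost every $(X,x)$ has the following property: whenever $\gamma_{m,k}(x)>0$, one has $\sum_n\gamma_{m,k}(x_n)=+\infty$ $\P_x$-almost surely. Fix such a rooted graph.

Let $F$ be bounded and $\F^\infty$-measurable. Write $F=F_n\circ T^n$ and set $u_n(y)=\E_y(F_n)$. Since $T$ is onto, $F_n=F_{n+1}\circ T$, so that $u_n(y)=\sum_zp(y,z)u_{n+1}(z)$. Hence $M_n=u_n(x_n)$ and $M'_n=u_{n+k}(x_n)$ are bounded martingales, and $M_n\to F$. For all $y,z$ one has
\[(u_n(y)-u_{n+k}(y))^2\le2(u_{n+m+k}(z)-u_n(y))^2+2(u_{n+m+k}(z)-u_{n+k}(y))^2.\]
Take $y=x_n$, multiply by $\min(p^m(y,z),p^{m+k}(y,z))$, and sum over $z$ to obtain
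\[\gamma_{m,k}(x_n)(M_n-M'_n)^2\le2\,\E_x\left((M_{n+m+k}-M_n)^2+(M'_{n+m}-M'_n)^2\,\middle|\,\F_n\right).\]
The expectation of the right-hand side is summable in $n$, by orthogonality of martingale increments. So if $\gamma_{m,k}(x)>0$ the two martingales have the same limit, and therefore $M_m=M'_m$ almost surely.

It follows that $u_m(z)=u_{m+k}(z)$ whenever $p^m(x,z)$ and $p^{m+k}(x,z)$ are both positive. We may thus define $f(z)=u_m(z)$ using any $m$ with $p^m(x,z)>0$. Then $F$ agrees $\P_x$-almost surely with the invariant function $\limsup f(x_n)$.
\end{proof}

\section{Harmonic measures and mutual information}

In this section we define the boundary entropy and relate it to the dimensions $D(S)$. Apart from Lemma \ref{rank}, the material follows the classical case of groups \cite{KV,Der80}, and we include the proofs to make clear that no moment is used.

Fix a rooted graph $(X,x)$ and let $\nu_y$ be the restriction of $\P_y$ to $\F^\inv$. Since $\nu_y=\sum_zp^m(y,z)\nu_z$ for all $m$, these measures are mutually absolutely continuous. We set
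\[K_y=\frac{\d\nu_y}{\d\nu_x},\qquad g_n=\log K_{x_n},\qquad a_n=-\log p^n(x_0,x_n).\]
Both $g_n$ and $a_n$ are finite $\P_x$-almost surely, and
\begin{equation}\label{subadd}
a_0=0,\qquad 0\le a_{n+m}\le a_n+a_m\circ T^n.
\end{equation}
We write $\KL(\nu|\nu')=\int\log(\d\nu/\d\nu')\,\d\nu$ for relative entropy.

\begin{lemma}\label{ratio}
Suppose that $\F^\infty$ and $\F^\inv$ coincide up to $\P_x$-null sets. Then for each $m$, $\P_x$-almost surely,
\[g_m=\lim_{n\to+\infty}\left(a_n-a_{n-m}\circ T^m\right).\]
Furthermore, $\E_x(e^{-g_1})=1$ and $\E_x(g_1)=\sum_yp(x,y)\KL(\nu_y|\nu_x)$.
\end{lemma}
\begin{proof}
By the Markov property, for $n\ge m$,
\[\P_x(x_m=y\,|\,\F^n)=p^m(x,y)\frac{p^{n-m}(y,x_n)}{p^n(x,x_n)},\qquad\P_x(x_m=y\,|\,\F^\inv)=p^m(x,y)K_y.\]
By reverse martingale convergence and the hypothesis, the first expression converges to the second. Taking $y=x_m$ gives the first claim. The others follow because, given $x_1=y$, the law of the path on $\F^\inv$ is $\nu_y$.
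\end{proof}

For a stationary random graph, Lemmas \ref{tail} and \ref{ratio} define $g_m$ as a measurable function of $\omega$, and show that the negative part of $g_1$ is integrable. The boundary entropy is
\[\hb=\E(g_1)=\E\left(\KL(\nu_{x_1}|\nu_{x_0})\right)\in[0,+\infty].\]

\begin{lemma}\label{boundary}
Let $(X,x)$ be an ergodic stationary random graph. Then $g_n/n\to\hb$ almost surely. If $\hb=0$ then $X$ is almost surely Liouville, and otherwise it is almost surely not Liouville.
\end{lemma}
\begin{proof}
Telescoping the limit in Lemma \ref{ratio} gives $g_n=\sum_{i<n}g_1\circ T^i$, so the first claim is Birkhoff's theorem. By stationarity, $\hb=0$ if and only if almost surely $\nu_{x_n}=\nu_{x_{n+1}}$ for all $n$. As each vertex is visited with positive probability, this means that almost surely all the $\nu_y$ are equal, which by (\ref{poisson}) is the Liouville property. This property does not depend on the root, so it has probability $0$ or $1$.
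\end{proof}

\begin{lemma}\label{rank}
For every rooted graph $(X,x)$, every finite non-empty set of vertices $S$, and all $n$ and $t$, one has
\[D(S)\ge e^t\,\P_x(x_n\in S,\ g_n\ge t).\]
\end{lemma}
\begin{proof}
By (\ref{poisson}), a relation $\sum_{y\in S}c_yf(y)=0$ holds for all bounded harmonic $f$ if and only if $\sum_{y\in S}c_yK_y=0$ in $L^1(\nu_x)$. So the span of $\{K_y:y\in S\}$ has dimension $D=D(S)$.

As in Auerbach's lemma, fix a determinant on this span and choose $y_1,\ldots,y_D\in S$ maximizing $|\det(K_{y_1},\ldots,K_{y_D})|$. By Cramer's rule each $K_y$ with $y\in S$ is a linear combination of the $K_{y_i}$ with coefficients in $[-1,1]$. Hence $K_y\le G=\sum_iK_{y_i}$ almost surely. Since $\E_x(G)=D$, we conclude that
\[\P_x(x_n\in S,\ g_n\ge t)\le\P_x(G\ge e^t)\le De^{-t}.\qedhere\]
\end{proof}

\section{A subadditive lemma without integrability}

In this section $T$ is any ergodic measure preserving transformation of a probability space. We use the following standard facts, see \cite{Kre}. If $\P(A)>0$ and $\tau$ is the first return time to $A$, then $T_A=T^\tau$ preserves $\P(\cdot\,|A)$ and is ergodic, and $\tau$ has mean $1/\P(A)$ on $A$ (Kac's formula). If $b_k\ge0$ is an integrable subadditive sequence over an ergodic transformation, then $b_k/k$ converges almost surely to $\lim\E(b_k)/k$ (Kingman's theorem).

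\begin{lemma}\label{subadditive}
Let $a_n$ be finite measurable functions satisfying (\ref{subadd}). Suppose that $a_n-a_{n-1}\circ T$ converges almost surely to a function $g$ with integrable negative part. Then almost surely $\liminf a_n/n\ge\E(g)$.

Furthermore, let $U$ be an event of positive probability and $\mathcal N(\omega)=\{n\ge1:T^n\omega\in U\}$. Then
\[\overline a=\limsup_{n\to+\infty,\ n\in\mathcal N}\frac{a_n}{n}\]
is either almost surely infinite or almost surely equal to $\E(g)$.
\end{lemma}
\begin{proof}
Let $g_m=\sum_{i<m}g\circ T^i$. Telescoping and using (\ref{subadd}), one has
\begin{equation}\label{increments}
g_m=\lim_{n\to+\infty}\left(a_n-a_{n-m}\circ T^m\right)\le a_m
\end{equation}
almost surely for all $m$. Birkhoff's theorem gives $g_m/m\to\E(g)$, and the first claim follows.

Since $a_n\le a_1+a_{n-1}\circ T$, one has $\overline a\le\overline a\circ T$. So $\overline a$ is almost surely constant. Assume that it is finite, and choose $C$ such that
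\[A=\{\omega\in U:a_n(\omega)\le Cn\text{ for all }n\in\mathcal N(\omega)\}\]
has positive probability. For $\omega\in A$ let $0=\tau_0<\tau_1<\cdots$ be the times of the visits to $A$, and set $b_k=a_{\tau_k}$. Write $\E_A$ for expectation conditioned on $A$.

The sequence $b_k$ is subadditive over $T_A$. As $A\subset U$, one has $0\le b_k\le C\tau_k$, so $b_k$ is integrable by Kac's formula. Hence, almost surely on $A$,
\[\frac{b_k}{k}\to\Lambda=\lim_{k\to+\infty}\frac{\E_A(b_k)}{k},\qquad\frac{\tau_k}{k}\to\frac1{\P(A)}.\]

Next consider the differences
\[b_k-b_{k-1}\circ T_A=a_{\tau_k}-a_{\tau_k-\tau_1}\circ T^{\tau_1}.\]
They are bounded from above by the integrable function $b_1$, and by (\ref{increments}) they converge almost surely to $G=g_{\tau_1}$. Ces\`aro averaging and the reverse Fatou lemma yield
\[\Lambda\le\limsup_{k\to+\infty}\left(\E_A(b_k)-\E_A(b_{k-1})\right)\le\E_A(G).\]
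Since $G\le b_1$ and $\sum_{i<k}G\circ T_A^i=g_{\tau_k}$, Birkhoff's theorem for $T_A$ gives $\E_A(G)=\lim g_{\tau_k}/k=\E(g)/\P(A)$. Therefore $\Lambda\P(A)\le\E(g)$.

Finally, let $n\in\mathcal N(\omega)$ with $\tau_k\le n<\tau_{k+1}$. Then $n-\tau_k$ is zero or belongs to $\mathcal N(T_A^k\omega)$. Because $T_A^k\omega\in A$, we obtain
\[a_n\le b_k+C(\tau_{k+1}-\tau_k)=b_k+o(k).\]
So $\overline a\le\Lambda\P(A)\le\E(g)$. The reverse inequality is the first claim.
\end{proof}

\begin{remark}
For $a_n=\max_{i<n}f\circ T^i$, with $f\ge0$ finite, one has $g=0$. One recovers Tanny's theorem \cite{Tan} that $\limsup f\circ T^n/n$ is $0$ or $+\infty$.
\end{remark}

\section{Entropy and bounded harmonic functions}

We are now ready to prove the first two parts of the Main Theorem. The first holds in a slightly stronger form, in which one may look at the walk only at certain times, for example when the degree of $x_n$ is below a given bound.

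\begin{theorem}\label{entropytheorem}
Let $(X,x)$ be an ergodic stationary random graph. Then $\hl$ and $\hu$ are almost surely constant, and $\hb\le\hl\le\hu$. If $\hu<+\infty$ then the three are equal, and they vanish if and only if $X$ is almost surely Liouville.

More generally, let $U$ be an event of positive probability. If $a_n/n$ is bounded along $\{n\ge1:T^n\omega\in U\}$ with positive probability, then almost surely it converges to $\hb$ along this set.
\end{theorem}
\begin{proof}
By (\ref{subadd}) one has $\hl\le\hl\circ T$ and $\hu\le\hu\circ T$, so both are constant. By Lemmas \ref{tail} and \ref{ratio}, we may apply Lemma \ref{subadditive} with $g=g_1$. This gives $\hb\le\hl$ and the last claim, and taking $U$ to be the whole space gives $\hu\in\{\hb,+\infty\}$. The statement on the Liouville property follows from Lemma \ref{boundary}.
\end{proof}

\begin{remark}
The proof uses only stationarity, the Markov property, and the fact that each state can be reached from the root. It therefore applies to countable state Markov chains in an ergodic stationary environment, with no symmetry or local finiteness.
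\end{remark}

The linear drift $\ell=\lim d(x_0,x_n)/n$ exists almost surely and in mean by Kingman's theorem, and is constant for ergodic graphs. For $0<\epsilon<1$, let $D_n(\epsilon)$ be the minimum of $D(S)$ over all finite sets $S$ with $\P_x(x_n\in S)\ge\epsilon$.

\begin{theorem}\label{dimensiontheorem}
Let $(X,x)$ be an ergodic stationary random graph with $\hb>0$. Then almost surely $\nu_x$ has no atoms, and for all $0<\epsilon<1$
\[\liminf_{n\to+\infty}\frac1n\log D_n(\epsilon)\ge\hb,\qquad\liminf_{r\to+\infty}\frac1r\log D(B_r)\ge\frac{\hb}{\ell}.\]
If $\hu<+\infty$, then $\frac1n\log D_n(\epsilon)$ converges almost surely to the entropy $h$.
\end{theorem}
\begin{proof}
Fix a rooted graph for which $g_n/n\to\hb$ and $d(x_0,x_n)/n\to\ell$ hold $\P_x$-almost surely. On an atom $A$ of $\nu_x$ each $K_y$ is constant, and hence at most $1/\nu_x(A)$. This is incompatible with $g_n\to+\infty$.

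For $s<\hb$ one has $\P_x(g_n\ge sn)\to1$, so Lemma \ref{rank} gives $D_n(\epsilon)\ge(\epsilon-o(1))e^{sn}$. This proves the first inequality. If $\ell'>\ell$ and $n=\lfloor r/\ell'\rfloor$, then $\P_x(x_n\in B_r)\to1$. So $D(B_r)\ge D_n(1/2)$ for large $r$, and the second inequality follows.

Suppose now that $\hu<+\infty$, and let $s>h$. The set $S_n=\{y:p^n(x,y)\ge e^{-sn}\}$ has at most $e^{sn}$ elements, and $\P_x(x_n\in S_n)\to1$ by Theorem \ref{entropytheorem}. Hence $D_n(\epsilon)\le|S_n|\le e^{sn}$ for large $n$.
\end{proof}

\section{Linear drift and volume growth}

In this section we give criteria for the Liouville property in terms of the drift. Let $\vl$ and $\vu$ be the lower and upper limits of $r^{-1}\log|B_r|$. They do not depend on the root, so they are constant for ergodic graphs. The following is a version of \cite[Proposition 3.6]{BC} and \cite[Lemma 5.1]{CL} in which only almost sure growth appears.

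\begin{corollary}\label{growth}
Let $(X,x)$ be an ergodic stationary random graph.
\begin{enumerate}
\item If $\vl<+\infty$ then $\hb\le\ell\,\vl$. In particular, if $\vl=0$ then $X$ is almost surely Liouville.
\item If $\vu<+\infty$ then (\ref{condition}) holds and $\ell^2/2\le h\le\ell\,\vl$. In particular, $X$ is almost surely Liouville if and only if $\ell=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{dimensiontheorem}, since $D(B_r)\le|B_r|$. For the second, $\P_x\left(p^n(x,x_n)\le n^{-2}|B_n|^{-1}\right)\le n^{-2}$, so $\hu\le\vu$ by the Borel--Cantelli lemma, and Theorem \ref{entropytheorem} applies. The Carne--Varopoulos bound \cite{Car} states that
\[p^n(y,z)\le2\sqrt{\deg(z)/\deg(y)}\;e^{-d(y,z)^2/2n}.\]
By Poincar\'e recurrence $\deg(x_n)=\deg(x_0)$ infinitely often, and using the bound at these times gives $\hu\ge\ell^2/2$.
\end{proof}

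For example, positive anchored expansion and $\vu<+\infty$ imply $\ell>0$ by \cite[Theorem 1.1]{BPP}. So an ergodic stationary random graph with these two properties is not Liouville.

For reversible graphs one implication requires no growth condition. For symmetric walks on groups, the fact that positive drift rules out the Liouville property is due to Karlsson and Ledrappier \cite{KL} under a first moment condition, and the sharp inequality below is due to Gou\"ezel, Math\'eus and Maucourant \cite{GMM}. We adapt their symmetrization argument.

\begin{theorem}\label{drifttheorem}
Every ergodic reversible random graph satisfies $\hb\ge\ell\log\frac{1+\ell}{1-\ell}$. Consequently, if $\ell>0$ then almost surely
\[\liminf_{r\to+\infty}D(B_r)^{1/r}\ge\frac{1+\ell}{1-\ell}.\]
\end{theorem}
\begin{proof}
Let $\Delta(y,y')=\frac12\|K_y-K_{y'}\|_{L^1(\nu_x)}$ be the total variation distance between $\nu_y$ and $\nu_{y'}$. We first show that $\ell\le\E(\Delta(x_0,x_1))$.

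Set $\phi(z)=d(x_0,z)-d(x_1,z)$, so that $|\phi|\le1$. By stationarity and then reversibility,
\[\E(d(x_0,x_{k+1}))-\E(d(x_0,x_k))=\E\Big(\sum_zp^k(x_1,z)\phi(z)\Big)=-\E\Big(\sum_zp^k(x_0,z)\phi(z)\Big).\]
Averaging over $k<n$, and writing $\sigma_n=\frac1n\sum_{k<n}p^k$, we obtain
\[\frac1n\E(d(x_0,x_n))\le\frac12\E\left(\|\sigma_n(x_1,\cdot)-\sigma_n(x_0,\cdot)\|_1\right).\]
In a fixed graph, let $s_n$ be the sign of $\sigma_n(y,\cdot)-\sigma_n(y',\cdot)$ and $f_n(u)=\sum_z\sigma_n(u,z)s_n(z)$. Then $|f_n|\le1$ and $|\sum_zp(u,z)f_n(z)-f_n(u)|\le2/n$. So every pointwise subsequential limit $f$ of $f_n$ is harmonic with $|f|\le1$, and $f(y)-f(y')\le2\Delta(y,y')$ by (\ref{poisson}). This shows that
\[\limsup_{n\to+\infty}\|\sigma_n(y,\cdot)-\sigma_n(y',\cdot)\|_1=\limsup_{n\to+\infty}(f_n(y)-f_n(y'))\le2\Delta(y,y'),\]
and the reverse Fatou lemma gives $\ell\le\E(\Delta(x_0,x_1))$.

The function $\Phi(t)=t\log\frac{1+t}{1-t}$ is even, convex, and increasing on $[0,1]$. Write $\nu_y=(1+t)\eta$ and $\nu_{y'}=(1-t)\eta$, where $\eta=(\nu_y+\nu_{y'})/2$. Then $\Delta(y,y')=\int|t|\,\d\eta$, and by Jensen's inequality
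\[\KL(\nu_y|\nu_{y'})+\KL(\nu_{y'}|\nu_y)=2\int\Phi(t)\,\d\eta\ge2\Phi(\Delta(y,y')).\]
For $(y,y')=(x_1,x_0)$, both terms on the left have mean $\hb$ by reversibility. Hence $\hb\ge\E(\Phi(\Delta(x_0,x_1)))\ge\Phi(\ell)$. The last claim follows from Theorem \ref{dimensiontheorem}.
\end{proof}

On the $q$-regular tree with $q\ge3$ one has $\ell=(q-2)/q$ and $\vl=\log(q-1)=\log\frac{1+\ell}{1-\ell}$. So $\hb=\ell\log(q-1)$, and the bounds on $D(B_r)$ in Theorems \ref{dimensiontheorem} and \ref{drifttheorem} are attained.

\section{Examples}\label{examples}

We will use the following observation twice. Suppose that a map $\pi:V(X)\to V(Y)$ sends the walk on $X$ to the walk on $Y$, possibly with pauses, and that the bounded harmonic functions on $X$ are exactly the lifts $f\circ\pi$ of those on $Y$. By (\ref{poisson}), every bounded invariant function of the walk on $X$ is then almost surely of the form $\lim f(\pi(x_n))$. This identifies the two invariant $\sigma$-algebras up to null sets, and $\nu_y$ with $\nu_{\pi(y)}$. Hence
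\begin{equation}\label{lift}
g_n^X=g^Y_{M_n},
\end{equation}
where $M_n$ is the number of steps up to time $n$ which are not pauses.

\subsection{Leaves on a Cayley graph}\label{leaves}

We first show that every finite value of the entropy occurs for graphs with $H_1=+\infty$.

Let $\Gamma$ be $\Z^3$ or a regular tree of degree at least $3$, seen as a Cayley graph with identity $e$ and degree $q$. Let $(k_z)_{z\in\Gamma}$ be independent and identically distributed positive integers with finite mean $\mu$, and let $Y$ be obtained by attaching $k_z$ leaves to each $z$. Bias the law of $(k_z)$ by $q+2k_e$, and choose the root $y_0$ among $e$ and its leaves with probability proportional to the degree.

The joint law of $(k_z)$ and the first step $(y_0,y_1)$ is then the product law times the counting measure on directed edges starting at $e$ or one of its leaves, divided by $q+2\mu$. Reversing the edge and translating it back preserves this measure, so $(Y,y_0)$ is reversible. A function of $(Y,y_0)$ which does not depend on the root is a translation invariant function of $(k_z)$, so $(Y,y_0)$ is ergodic. Both arguments remain valid if one leaf at each vertex is marked, and if the vertices of $\Gamma$ carry further independent and identically distributed labels.

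Under the product law, the ball of radius $r$ about $e$ has mean size at most $1+\mu$ times that of the ball in $\Gamma$. By Markov's inequality and the Borel--Cantelli lemma, $\vu<+\infty$. So the entropy of $Y$ exists and equals $\hb$, by Corollary \ref{growth}.

A harmonic function on $Y$ is a harmonic function on $\Gamma$, extended to each leaf by its value at the neighbor. The asymptotic proportion of steps along edges of $\Gamma$ is $q/(q+2\mu)$. By (\ref{lift}) and Lemma \ref{boundary}, we get $h(Y)=0$ when $\Gamma=\Z^3$, and
\[h(Y)=\frac{q-2}{q+2\mu}\log(q-1)\]
when $\Gamma$ is a tree. As $q\ge3$ and $\mu>1$ vary, this takes all values in $(0,+\infty)$. For each $\mu>1$ we may choose the law so that $k_e\log k_e$ has infinite mean, and then $H_1=\E(\log\deg(y_0))=+\infty$.

\subsection{Gluing copies of a graph along its leaves}

We now prove the third part of the Main Theorem.

\begin{theorem}\label{exampletheorem}
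Let $0\le\alpha\le\beta\le+\infty$ with $\alpha$ finite. There is an ergodic reversible random graph, without loops or multiple edges, such that $\hb=\alpha$, $\hl=\beta$, $\hu=+\infty$, and $a_n/n\to\beta$ in probability.
\end{theorem}

Take $Y$ as in Section \ref{leaves} with $h(Y)=\alpha$. Mark one leaf $z^*$ at each $z\in\Gamma$ and call it a hub. Independently of $(Y,y_0)$, give the hubs independent labels $\lambda_z$ with
\[\P(\lambda_z=j)=\pi_j=\frac1{j(j+1)},\qquad j\ge1.\]
Fix $\theta\in[0,+\infty]$, to be chosen later. If $\theta$ is finite, choose integers $N_j\ge2$ such that $w_j=\log N_j$ satisfies
\begin{equation}\label{weights}
w_j=(\theta+o(1))\frac{j}{\log j},\qquad\sum_jw_j\pi_j=+\infty.
\end{equation}
For instance, take $w_j=(\theta+1/\log\log j)\,j/\log j+O(1)$. If $\theta=+\infty$, take $N_j=2^j$.

Let $L_j=\Z/N_j\Z$ and $L=\bigoplus_jL_j$. The graph $X$ is obtained from the disjoint copies $Y\times\{\eta\}$, $\eta\in L$, by identifying $(z^*,\eta)$ with $(z^*,\eta')$ whenever $\eta-\eta'\in L_{\lambda_z}$. It is simple and locally finite, and it is connected because almost surely every label occurs. We root it at $(y_0,0)$.

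The group $L$ acts on $X$ by automorphisms, transitively on the directed edges above any given directed edge of $Y$. The projection $(y_n)$ of the walk $(x_n)$ is a simple random walk on $Y$, independent of the labels. So the class of $(X,x_0,x_1)$ is a function of the labelled graph $Y$ and the edge $(y_0,y_1)$. It follows that $X$ is reversible and ergodic.

Given the labels and $(y_n)$, the $L$-coordinate of the walk changes only when it leaves a hub. If that hub has label $j$, the $j$-th component is replaced by an independent uniform element of $L_j$. Let $J_n$ be the set of labels of the hubs visited up to time $n$, omitting the label of $y_n$ if $y_n$ is a hub. Then $x_n$ is conditionally uniform on the set $Q(y_n,J_n)$ of vertices $(y_n,\eta)$ with $\eta\in\bigoplus_{j\in J_n}L_j$. This set has $e^{W_n}$ elements, where
\[W_n=\sum_{j\in J_n}w_j.\]

Let $R_n$ be the number of distinct hubs among $y_0,\ldots,y_n$. By Kingman's theorem, $R_n/n$ converges almost surely to a constant $\rho$. It is at least the probability that $y_0$ is a hub which is never visited again, so $\rho>0$ by transience. The labels $\lambda^{(1)},\lambda^{(2)},\ldots$ of the distinct hubs, in order of first visit, are independent with law $(\pi_j)$, and independent of $(R_n)$.

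\begin{lemma}\label{samebdry}
The graph $X$ has $\hb=\alpha$.
\end{lemma}
\begin{proof}
Almost surely the walk visits hubs of each label infinitely often. This is an invariant event, so it holds from every starting point. Start two walks above the same vertex of $Y$, with the same projection and the same choices at the hubs. Their $L$-coordinates differ in finitely many components, and each difference is erased at a hub with the corresponding label. So the walks eventually coincide. Hence every bounded harmonic function on $X$ is the lift of one on $Y$. Conversely such lifts are harmonic, and the claim follows from (\ref{lift}) and Lemma \ref{boundary}.
\end{proof}

\begin{lemma}\label{splitting}
Almost surely $a_n^X=a_n^Y+W_n+o(n)$.
\end{lemma}
\begin{proof}
Let $\mathcal J_n$ be the family of subsets of $\{1,\ldots,n^3\}$ with at most $2n^{2/3}$ elements, so that $\log|\mathcal J_n|=o(n)$. The probability that one of $\lambda^{(1)},\ldots,\lambda^{(n+1)}$ exceeds $n^3$ is at most $2/n^2$. The number of them which exceed $n^{2/3}$ is binomial with mean at most $2n^{1/3}$, so it exceeds $n^{2/3}$ with summable probability. Therefore, almost surely $J_n\in\mathcal J_n$ for all large $n$.

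Now condition on the rooted graph $Y$ and its labels, and let $q_n(y,J)=\P_x(y_n=y,J_n=J)$. One has $p^n_X(x_0,x_n)\ge q_n(y_n,J_n)e^{-W_n}$. Summing over the possible values of $(y_n,J_n)$,
\[\P_x\left(J_n\in\mathcal J_n,\ q_n(y_n,J_n)\le\frac{p_Y^n(y_0,y_n)}{n^2|\mathcal J_n|}\right)\le\frac1{n^2}.\]
By the Borel--Cantelli lemma, $a_n^X\le a_n^Y+W_n+o(n)$.

In the other direction, the vertices of $Q(y,J)$ all lie above $y$, so that
\[\E_x\left(e^{a_n^Y+W_n-a_n^X}\right)=\sum_{y,J}q_n(y,J)\sum_{u\in Q(y,J)}\frac{p_X^n(x_0,u)}{p_Y^n(y_0,y)}\le1,\]
where the sum is over pairs with $q_n(y,J)>0$. Markov's inequality and the Borel--Cantelli lemma give $a_n^X\ge a_n^Y+W_n-2\log n$ for all large $n$.
\end{proof}

\begin{lemma}\label{occupancy}
Let $c=\rho\,\theta\log2$. Then $W_n/n\to c$ in probability, and almost surely $\liminf W_n/n=c$ and $\limsup W_n/n=+\infty$.
\end{lemma}
\begin{proof}
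Suppose first that $\theta$ is finite. Let $V_m$ be the sum of $w_j$ over the distinct values $j$ among $\lambda^{(1)},\ldots,\lambda^{(m)}$, and let $V'_m$ be the part of this sum with $j\le m$. Then
\[\E(V'_m)=\sum_{j\le m}w_j\left(1-(1-\pi_j)^m\right).\]
By (\ref{weights}), the terms with $j\le\sqrt m$ contribute $O(m/\log m)$. In the others, replacing $1-(1-\pi_j)^m$ by $m\pi_j$ produces a total error of at most $m^2\sum_{j>\sqrt m}w_j\pi_j^2=O(m/\log m)$. Hence
\[\frac{\E(V'_m)}m=(\theta+o(1))\sum_{\sqrt m<j\le m}\frac1{j\log j}+o(1)\longrightarrow\theta\log2.\]

The events that two different labels occur are negatively correlated, since $1-\pi_i-\pi_j\le(1-\pi_i)(1-\pi_j)$. So
\[\mathrm{Var}(V'_m)\le m\sum_{j\le m}w_j^2\pi_j=O(m^2/\log^2m).\]
By Chebyshev's inequality and the Borel--Cantelli lemma, $V'_m/m\to\theta\log2$ almost surely along $m=\lfloor s^k\rfloor$ for each $s>1$. Since $V'_m$ is non-decreasing, the whole sequence converges almost surely.

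For fixed $M$, the labels in $(m,Mm]$ contribute to $V_m$ an amount with mean at most $m\sum_{m<j\le Mm}w_j\pi_j=o(m)$. A label larger than $Mm$ occurs with probability at most $1/M$. Hence $(V_m-V'_m)/m\to0$ in probability. Now
\[V'_{R_n}-\max_{j\le R_n}w_j\le W_n\le V_{R_n},\]
the maximum is $o(n)$, and $R_n$ is independent of $(V_m)$. This gives $W_n/n\to c$ in probability and $\liminf W_n/n\ge c$ almost surely. Passing to an almost surely convergent subsequence shows that the lower limit equals $c$.

By (\ref{weights}), the independent variables $w_{\lambda^{(m)}}$ have infinite mean, so almost surely $\limsup w_{\lambda^{(m)}}/m=+\infty$. One step after the first visit to the $m$-th hub, which happens at time $(1+o(1))m/\rho$, one has $W_n\ge w_{\lambda^{(m)}}$. So $\limsup W_n/n=+\infty$.

Finally, the sets $J_n$ do not depend on the $N_j$, and $j\log2$ exceeds any sequence satisfying (\ref{weights}) for all but finitely many $j$. So for $\theta=+\infty$ the finite case implies $W_n/n\to+\infty$ almost surely.
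\end{proof}

\begin{proof}[Proof of Theorem \ref{exampletheorem}]
The constant $\rho$ does not depend on $\theta$, so we may choose $\theta$ with $c=\beta-\alpha$. Since $a_n^Y/n\to\alpha$ almost surely, the theorem follows from Lemmas \ref{samebdry}, \ref{splitting} and \ref{occupancy}.
\end{proof}

\subsection{A Liouville graph with positive drift}

Our last example shows that reversibility cannot be dropped from Theorem \ref{drifttheorem}, and that $\vu$ cannot be replaced by $\vl$ in the hypothesis of the second part of Corollary \ref{growth}. The mechanism is that of Kaimanovich's Liouville measure of infinite entropy on the lamplighter group (see \cite{KV,Kai}), in which rare long jumps erase the past of a drifting walk.

Fix an end of the $3$-regular tree, so that the vertices are arranged in levels indexed by $\Z$, and each vertex of level $j$ has one parent of level $j-1$ and two children of level $j+1$. Let $(m_j)_{j\in\Z}$ be independent and identically distributed positive integers with infinite mean and $t\,\P(m_0>t)\to0$. Partition level $j$ into classes according to the ancestor of level $j-m_j$. For each class add a new vertex, called a hub of level $j$, joined to all members of the class. Root the resulting graph $X$ at a tree vertex of level $0$ with probability $4/5$, and at a hub of level $0$ otherwise.

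\begin{theorem}
The graph $(X,x)$ is stationary, ergodic, and almost surely Liouville. It satisfies $\ell\ge1/5$ and $\vl\le2\log2$.
\end{theorem}
\begin{proof}
The class of $X$ rooted at a vertex of level $j$ depends only on the type of the vertex (tree or hub) and the sequence $(m_{j+i})_{i\in\Z}$. The level and type of $x_n$ form a Markov chain independent of $(m_j)$. From a tree vertex the walk moves to a child, the parent, or a hub with probabilities $1/2$, $1/4$ and $1/4$, and from a hub it returns to the tree at the same level. The distribution $(4/5,1/5)$ of the type is invariant, so $(X,x)$ is stationary. It is ergodic because the shift on $(m_j)$ is. The level increases at rate $\frac45(\frac12-\frac14)=\frac15$, so $\ell\ge1/5$.

Start two walks at tree vertices of the same level, and couple them so that their levels and types always agree. The level tends to $+\infty$. So there is a random level $i$ below all levels visited, at which the starting points have a common ancestor. The walks keep this ancestor until they first visit a hub whose level $j$ satisfies $j-m_j\le i$, and at that time they are at the same hub.

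Such a visit occurs almost surely. Indeed, since $m_0$ has infinite mean, there are infinitely many $j>0$ with $m_j\ge2j$. On first reaching each of these levels the walk steps to a hub with probability $1/4$, independently of the past.

Hence every bounded harmonic function is a function $\varphi(j)$ of the level. It satisfies $3\varphi(j)=2\varphi(j+1)+\varphi(j-1)$, so it is a linear combination of $1$ and $2^{-j}$. Being bounded, it is constant.

Finally, let $M_r=\max_{|j|\le r}m_j$. The ball $B_r$ consists of descendants of level at most $r$ of a single vertex of level $-r-M_r$, together with hubs attached to them. So $|B_r|\le2^{2r+M_r+2}$. Since $M_r/r\to0$ in probability, we obtain $\vl\le2\log2$.
\end{proof}

\end{document}
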